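\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\e{\varepsilon}
\def\D{\mathcal D}
\def\F{\mathcal F_\e}
\def\MM{\mathcal M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Second derivatives for the infinity Laplacian]{Second derivatives and optimal regularity for the inhomogeneous infinity Laplacian in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^n$, $n\ge2$, be any bounded open convex set, and let $u$ solve $-\Delta_\infty u=1$ in $\Omega$ with $u=0$ on $\partial\Omega$. We prove that the Hessian of $u$ is a function in weak $L^{3/2}(\Omega)$, with no regularity assumption on the boundary. We also prove that $u\in C^{1,1/3}_{\rm loc}(\Omega)$, with a constant independent of the dimension. Both exponents are optimal, and the second is the one predicted by Crasta and Fragal\`a. Finally we obtain a dichotomy. Either $\Omega$ is stadium-like and $u$ is locally $C^{1,1}$ off the high ridge, or $u$ is no better than $C^{1,1/3}$ on a set of positive length off the high ridge.
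\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
The operator $\Delta_\infty u=\langle\nabla^2u\,\nabla u,\nabla u\rangle$ arose in Aronsson's work on optimal Lipschitz extensions \cite{Ar}, and its viscosity theory begins with Jensen \cite{Je}. We study the problem
\begin{equation}\label{f:dir}
-\Delta_\infty u=1\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
which is uniquely solvable by a theorem of Lu and Wang \cite{LW}. The equation prescribes a single second derivative, and it is a long-standing problem to decide how much it says about the others. The function $-|x_n|^{4/3}$, which solves it up to a constant factor, shows the most one can hope for: a gradient in $C^{0,1/3}$ and a Hessian in weak $L^{3/2}$.

For planar infinity harmonic functions, $C^1$ and $C^{1,\alpha}$ regularity are due to Savin \cite{Sa} and to Evans and Savin \cite{ESa}. The exponent $1/3$ was recently reached by Xu \cite{Xu}; see also \cite{STU}. In higher dimensions, everywhere differentiability was proved by Evans and Smart \cite{ESm}, and by Lindgren \cite{Li} for inhomogeneous equations. The preprint \cite{OAI} gives $C^{1,\alpha}$ estimates for infinity harmonic functions in every dimension, with a non-explicit $\alpha=\alpha(n)$. At second order, Koch, Zhang and Zhou obtained planar Sobolev estimates for powers of $|\nabla u|$, both without and with a source term \cite{KZZ1,KZZ2}. Potentials of convex rings were studied in all dimensions by Peng, Zhang and Zhou \cite{PZZ}.

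Our starting point is the paper \cite{CF1} by Crasta and Fragal\`a, continued in \cite{CF2}. For convex $\Omega$ they proved that $u^{3/4}$ is concave and that $u\in C^1(\Omega)$. Under additional assumptions they showed that $u$ cannot be better than $C^{1,1/3}$, and they indicated this as the expected regularity. They also showed, under further hypotheses on $\Omega$ and $u$, that $C^{1,1}$ regularity away from the maximum set forces the geometric condition found by Buttazzo and Kawohl \cite{BK} for Serrin's problem. Three questions remain.

\smallskip
(i) \emph{Is the exponent $1/3$ attained in every dimension?}

(ii) \emph{The Hessian of $u$ is a measure. Is it a function, and how integrable is it?}

(iii) \emph{Exactly how much extra regularity forces $\Omega$ to be stadium-like?}

\smallskip\noindent
We answer all three for every bounded convex domain. We do not know of an earlier published answer to (i) or (ii) for problem \eqref{f:dir} when $n\ge3$.

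\subsection{Outline of the results}
In Section \ref{s:conc} we approximate \eqref{f:dir} by problems which are elliptic wherever the gradient is nonzero and have the same homogeneity. Their solutions are again $3/4$-concave (Theorem \ref{t:conc}).

In Section \ref{s:hol} we prove that, with an absolute constant $C_0$,
\[
|\nabla u(x)-\nabla u(y)|^3\le C_0\,\frac{\max u}{u(x)}\,|x-y|\qquad\forall x,y\in\Omega
\]
(Theorem \ref{t:hol}). The proof uses a Legendre transform, which turns the equation into a lower bound for a Hessian that can be integrated along segments.

Section \ref{s:hess} contains our main result (Theorem \ref{t:hess}): $u\in W^{2,1}(\Omega)$ and
\[
\big|\{x\in\Omega:\ |\nabla^2u(x)|>\lambda\}\big|\le C\lambda^{-3/2}\qquad\forall\lambda>0 .
\]
This is a counterpart of Kadlec's global $W^{2,2}$ estimate for the Laplacian in convex domains \cite{Ka}. We take the Laplacian of the approximating equation and integrate it over the level sets of $\Delta u$. This gives a differential inequality for the mass of $-\Delta u$ on $\{-\Delta u>\lambda\}$, which is an equality for $-|x_n|^{4/3}$. The error terms that involve two or more eigenvalues of the Hessian are controlled by concavity. Divergence identities for minors of the Hessian of a regularized solution were used for this operator in \cite{KZZ1,KZZ2}.

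In Section \ref{s:P} we study the $P$-function of \cite{CF1}. It is Lipschitz along the gradient flow, and it is stationary at every point where $u$ is better than $C^{1,1/3}$ (Proposition \ref{p:P}). In Section \ref{s:thr} we deduce the answer to (iii) (Theorem \ref{t:rig}) and check that both exponents are optimal.

Convexity is essential to our method. We do not settle the $C^{1,1/3}$ conjecture, or its second order analogue, for arbitrary solutions in dimension $n\ge3$.

\subsection{Some preliminary notions}
Throughout, $n\ge2$ and $\Omega\subset\R^n$ is nonempty, open, bounded and convex. Equations are understood in the viscosity sense of \cite{CIL}. We write $d$ for the distance from $\partial\Omega$ and $M$ for the \emph{high ridge}, the compact convex set where $d$ is maximal. Since \eqref{f:dir} is invariant under $u\mapsto r^{4/3}u(\cdot/r)$, we always assume that
\[
\max\nolimits_{\Omega}d=1 .
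\]
We call $\Omega$ \emph{stadium-like} if $\Omega=M+B_1$, where $B_1$ is the open unit ball. For convex sets this is the condition, studied in \cite{BK,CF1,CF2}, that the cut locus and the high ridge coincide. We set
\[
L=3^{1/3},\qquad c_0=L^4/4,\qquad g(s)=c_0\big(1-(1-s)^{4/3}\big)\quad(0\le s\le1).
\]
Then $g'(0)=L$, and $(g')^2g''=-1$ on $[0,1)$.

For a symmetric matrix $X$ we write $X[\xi]=\langle X\xi,\xi\rangle$ and $|X|^2=\tr X^2$. We denote by $\sigma_k(X)$ the sum of its principal $k\times k$ minors, with $\sigma_3=0$ if $n=2$.

\section{Power-concavity for the approximating problems}\label{s:conc}

For $0\le\e\le1/n$ let $\F(p,X)=X[p]+\e|p|^2\tr X$, and consider
\begin{equation}\label{f:eps}
-\F(\nabla u_\e,\nabla^2u_\e)=1\quad\text{in }\Omega,\qquad u_\e=0\quad\text{on }\partial\Omega .
\end{equation}

\begin{theorem}\label{t:conc}
If $u_\e$ solves \eqref{f:eps}, then $u_\e^{3/4}$ is concave in $\Omega$.
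\end{theorem}

For $\e=0$ this goes back to \cite{CF1}, where the method of \cite{ALL} is used. Our proof follows the concavity maximum principle of Korevaar and Kennington \cite{Ko,Ke}. We first collect the basic properties of $u_\e$.

\begin{lemma}\label{l:basic}
Problem \eqref{f:eps} has a unique solution. It is $L$-Lipschitz, and it satisfies $0<u_\e\le g(d)$ in $\Omega$ and $\max u_\e>1/2$. As $\e\to0$, $u_\e$ converges uniformly to $u=u_0$. Moreover
\begin{equation}\label{f:bar}
g(1-|x-z|)\le u(x)\le g(d(x))\qquad\forall z\in M,\ x\in B_1(z).
\end{equation}
In particular $\max u=c_0$, and the maximum is attained exactly on $M$.
\end{lemma}

\begin{proof}
The operator is continuous, degenerate elliptic, independent of $x$ and $u$, and homogeneous of degree three. Multiplying a supersolution by a constant larger than one makes it strict, so the comparison principle follows from the usual doubling of variables.

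We check that $g(d)$ is a supersolution. If $d(x)<1$, then near $x$ it is touched from above by $g(l)$, where $l$ is affine with $|\nabla l|=1$, and $-\F=1+\e$ for $g(l)$. If $d(x)=1$, then $g(d)$ is maximal at $x$ and decreases like $s^{4/3}$ towards a nearest boundary point, so no $C^2$ function touches it from below. Since $0$ is a subsolution, Perron's method gives a solution with $0\le u_\e\le g(d)\le Ld$. Comparing $u_\e(\cdot+h)$ with $u_\e+L|h|$ in $\Omega\cap(\Omega-h)$ gives the Lipschitz bound.

If $B_r(z)\subset\Omega$, the function $a(r^{4/3}-|x-z|^{4/3})$ is a subsolution in $B_r(z)$ when $(4a/3)^3\big(\frac13+\e(n-\frac23)\big)=1$. Here $a>1/2$, and $a=c_0$ for $\e=0$. This gives all the lower bounds. Convergence follows from Ascoli's theorem, stability and uniqueness.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t:conc}.}
The function $w=u_\e^{3/4}$ is positive in $\Omega$ and solves
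\[
-w\,\F(\nabla w,\nabla^2w)=b(\nabla w),\qquad b(p)=\tfrac{27}{64}+\tfrac{1+\e}3|p|^4>0 .
\]
Suppose that $w$ is not concave, and let $(x,y,z)$ maximize
\[
w(x)+w(y)-2w(z)-\tfrac j2|x+y-2z|^2
\]
over $\overline\Omega^3$. The maximum is bounded below by a positive constant independent of $j$. If the midpoint of two points of $\overline\Omega$ lies on $\partial\Omega$, then so do both points. Hence, for large $j$, we have $z\in\Omega$ and $\alpha+\beta>2w(z)$, where $\alpha=w(x)$ and $\beta=w(y)$.

Put $p=j(x+y-2z)$ and assume first that $x,y\in\Omega$. The theorem on sums \cite[Theorem 3.2]{CIL} gives $(p,X)\in\overline J^{2,+}w(x)$, $(p,Y)\in\overline J^{2,+}w(y)$ and $(p,Z)\in\overline J^{2,-}w(z)$ such that $X[\xi]+Y[\eta]\le2Z[\frac{\xi+\eta}2]$ for all $\xi,\eta$. Therefore
\[
\alpha^2X+\beta^2Y\le\tfrac12(\alpha+\beta)^2Z .
\]
If $x\in\partial\Omega$, then $\alpha=0$ and $y\in\Omega$. We freeze $x$ and obtain the same inequality without its first term. The case $y\in\partial\Omega$ is symmetric. Applying the monotone linear map $\F(p,\cdot)$, we find in all cases
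\[
-(\alpha+\beta)\,b(p)\le-\frac{(\alpha+\beta)^2}{2w(z)}\,b(p).
\]
Thus $\alpha+\beta\le2w(z)$, a contradiction.\qed

\medskip
By the chain rule, in the sense of distributions,
\begin{equation}\label{f:semi}
\nabla^2u_\e\le\frac{\nabla u_\e\otimes\nabla u_\e}{4u_\e}\le\frac{L^2}{4u_\e}\,I .
\end{equation}

\section{$C^{1,1/3}$ regularity}\label{s:hol}

\begin{theorem}\label{t:hol}
The solution of \eqref{f:dir} belongs to $C^{1,1/3}_{\rm loc}(\Omega)$. There is an absolute constant $C_0$ such that
\begin{equation}\label{f:hol}
|\nabla u(x)-\nabla u(y)|^3\le C_0\,\frac{\max u}{u(x)}\,|x-y|\qquad\forall x,y\in\Omega .
\end{equation}
The same holds for $u_\e$, with $c_0$ in place of $\max u$.
\end{theorem}

The theorem follows from a local statement, in which $L$ may be any positive number. We write $D^+v$ for the superdifferential of $v$.

\begin{proposition}\label{p:leg}
Let $K,\rho>0$ satisfy $K\rho=L/4$, and set $\Lambda=1+4KL^2$. Let $v$ be $L$-Lipschitz on $\overline B_\rho(x)$, with $v-\frac K2|\cdot|^2$ concave and $-\F(\nabla v,\nabla^2v)\le1$ in $B_\rho(x)$. Then $v$ is differentiable at $x$, and there is an absolute constant $C$ such that
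\begin{equation}\label{f:leg1}
|q-\nabla v(x)|^3\le C\Lambda|y-x|\qquad\forall y\in B_\rho(x),\ q\in D^+v(y).
\end{equation}
If $\nabla v(x)=\sigma e$ with $\sigma>0$ and $|e|=1$, and if $48\Lambda|s|<(L/4)^3$, then
\begin{equation}\label{f:leg2}
|(q-\nabla v(x))\cdot e|\le(2K+36\Lambda\sigma^{-2})\,|s|\qquad\forall q\in D^+v(x+se).
\end{equation}
\end{proposition}

\begin{proof}
Assume $x=0$. Let $W=K|\cdot|^2-v$ on $\overline B_\rho$, and let $W^*(P)=\max_{y\in\overline B_\rho}(P\cdot y-W(y))$. Since $W-\frac K2|\cdot|^2$ is convex, the maximizer $\xi(P)=\nabla W^*(P)$ is a monotone, $1/K$-Lipschitz map. Fix $P_0\in\partial W(0)$. For $|P-P_0|<K\rho$ we have $\xi(P)\in B_\rho$, and $p(P):=2K\xi(P)-P$ belongs to $D^+v(\xi(P))$. In particular $|p(P)|\le L$.

\smallskip
\textsl{Step 1. A lower bound for $\nabla^2W^*$.}
Let $P$ as above be a point where $\xi$ is differentiable, and let $S=\nabla^2W^*(P)+\delta I$ with $\delta>0$. For small $Q$,
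\[
W^*(P+Q)\le W^*(P)+\xi\cdot Q+\tfrac12S[Q].
\]
Taking $Q=S^{-1}h$ in the Fenchel inequality gives, for small $h$,
\[
W(\xi+h)\ge W(\xi)+P\cdot h+\tfrac12S^{-1}[h].
\]
So $v$ is touched from above at $\xi$ by a quadratic polynomial with gradient $p$ and Hessian $2KI-S^{-1}$. The subsolution property yields $S^{-1}[p]\le1+2K(1+n\e)|p|^2\le\Lambda$. By the Cauchy--Schwarz inequality, after letting $\delta\to0$,
\begin{equation}\label{f:dual}
(p(P)\cdot Q)^2\le\Lambda\,\nabla^2W^*(P)[Q]\qquad\forall Q\in\R^n .
\end{equation}

\smallskip
\textsl{Step 2. Integration along segments.}
Let $|Q|<K\rho$, $E=Q\cdot\xi(P_0+Q)$ and $p_0=p(P_0)$. Inequality \eqref{f:dual} holds for a.e.\ $P$, and $\xi$ and $p$ are Lipschitz. So it may be integrated along almost every segment, and the result extends to all segments by continuity:
\[
\int_0^1\big(Q\cdot p(P_0+sQ)\big)^2ds\le\Lambda E .
\]
We have $Q\cdot p(P_0+sQ)=Q\cdot p_0-s|Q|^2+2K\,Q\cdot\xi(P_0+sQ)$. By monotonicity the last term lies in $[0,2KE]$. Also $KE\le|Q|^2\le L^2/16$, so $2KE\le\sqrt{\Lambda E}$. Hence
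\[
\big(Q\cdot p_0-\tfrac12|Q|^2\big)^2+\tfrac1{12}|Q|^4=\int_0^1\big(Q\cdot p_0-s|Q|^2\big)^2ds\le4\Lambda E ,
\]
and consequently
\begin{equation}\label{f:two}
|Q|^4\le48\Lambda E,\qquad(Q\cdot p_0)^2\le36\Lambda E .
\end{equation}

\smallskip
\textsl{Step 3. Conclusion.}
Let $y\in B_\rho$, $q\in D^+v(y)$ and $Q_1=2Ky-q-P_0$. Then $\xi(P_0+Q_1)=y$ and $q-p_0=2Ky-Q_1$. If $Q=\vartheta Q_1$ with $0\le\vartheta\le1$ and $|Q|<K\rho$, monotonicity gives $E\le Q\cdot y$. By \eqref{f:two},
\[
\min\{|Q_1|,K\rho\}^3\le48\Lambda|y| .
\]
Taking $y=0$ shows that $D^+v(0)$ is a singleton, so $v$ is differentiable at $0$. Since $|Q_1|\le2K\rho+2L=10K\rho$ and $(2K|y|)^3\le\Lambda|y|$, we obtain \eqref{f:leg1}.

For $y=se$ as in the statement we have $|s|<\rho$, and the last display forces $|Q_1|<K\rho$. The second inequality in \eqref{f:two} with $Q=Q_1$ then reads $\sigma^2(Q_1\cdot e)^2\le36\Lambda\,s\,Q_1\cdot e$. This gives \eqref{f:leg2}.
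\end{proof}

\noindent\textbf{Proof of Theorem \ref{t:hol}.}
Let $t=u_\e(x)$ and $\rho=t/(2L)$. Then $\overline B_\rho(x)\subset\{u_\e\ge t/2\}$. By \eqref{f:semi}, Proposition \ref{p:leg} applies with $K=L^2/(2t)$ and $\Lambda=1+8c_0/t\le9c_0/t$. It gives differentiability, and it gives \eqref{f:hol} for $|y-x|<\rho$. For $|y-x|\ge\rho$ the left side of \eqref{f:hol} is at most $8L^3\le64c_0|y-x|/t$.\qed

\begin{remark}
After a rescaling, Proposition \ref{p:leg} shows that every locally semiconcave subsolution of $-\Delta_\infty v=f$, with $f$ bounded above, is locally $C^{1,1/3}$. In \cite{CF1} locally semiconcave solutions were shown to be $C^1$.
\end{remark}

\begin{corollary}\label{c:smooth}
The critical set $Z_\e$ of $u_\e$ is the set of its maximum points and has measure zero. If $\e>0$, then $u_\e\in C^\infty(\Omega\setminus Z_\e)$.
\end{corollary}

\begin{proof}
By Theorem \ref{t:conc}, $Z_\e$ is the convex set of maximum points. Its interior is empty because constants are not supersolutions.

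Outside $Z_\e$, the function $u_\e$ is a viscosity solution of a linear equation with coefficient matrix $\nabla u_\e\otimes\nabla u_\e+\e|\nabla u_\e|^2I$. This matrix is H\"older continuous and locally uniformly elliptic. In small balls $u_\e$ therefore agrees with the classical solution having the same boundary values. Schauder theory \cite[Chapter 6]{GT} and a bootstrap give smoothness.
\end{proof}

\section{Second derivatives up to the boundary}\label{s:hess}

In this section $c$ and $C$ denote positive constants which depend only on $n$ and on the diameter of $\Omega$.

\begin{theorem}\label{t:hess}
The solution of \eqref{f:dir} belongs to $W^{2,1}(\Omega)$, and
\begin{equation}\label{f:hess}
\int_E|\nabla^2u|\le C|E|^{1/3}\qquad\text{for every measurable }E\subset\Omega .
\end{equation}
In particular $|\{|\nabla^2u|>\lambda\}|\le C\lambda^{-3/2}$ for all $\lambda>0$, and $u\in W^{2,q}(\Omega)$ for all $q<3/2$.
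\end{theorem}

The rest of the section is devoted to the proof. Fix $0<\e\le1/n$. In $\Omega\setminus Z_\e$ we set
\[
V=\nabla u_\e,\qquad A=\nabla^2u_\e,\qquad\nu=\frac V{|V|},\qquad H=\frac{|V|^2}2,\qquad N=\nabla H=AV,
\]
\[
m=-\tr A,\qquad\tau=m+A[\nu],\qquad\theta=\frac{|V|^2}{4u_\e},\qquad B=\theta\,\nu\otimes\nu-A,\qquad\D=V\cdot\nabla .
\]
The equation reads $\D H=-1+2\e Hm$. By \eqref{f:semi} we have $B\ge0$. The quantity $\tau/|V|$ is the sum of the principal curvatures of the level sets of $u_\e$.

\begin{lemma}\label{l:alg}
In $\Omega\setminus Z_\e$ we have $(1+\e)m=\tau+|V|^{-2}$, $\ 0\le\tau\le2m$, $\ |A[\nu]|\le m$, and
\begin{equation}\label{f:alg}
\sigma_2(A)=\sigma_2(B)-\theta\tau,\qquad|A|^2\le m^2+4\theta m,\qquad|\sigma_3(A)|\le(m+\theta)\,\sigma_2(B).
\end{equation}
\end{lemma}

\begin{proof}
Let $B'\ge0$ be the restriction of the quadratic form $B$ to $\nu^\perp$. Then $\tau=\tr B'\ge0$. The first identity is the equation divided by $|V|^2$, and the bounds on $\tau$ and $A[\nu]=\tau-m$ follow from it.

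Expanding minors in a basis containing $\nu$ gives $\sigma_2(A)=\sigma_2(B)-\theta\tau$ and $\sigma_3(A)=\theta\sigma_2(B')-\sigma_3(B)$. We conclude using $|A|^2=m^2-2\sigma_2(A)$, $\ 0\le\sigma_2(B')\le\sigma_2(B)$, and $0\le\sigma_3(B)\le\tr B\,\sigma_2(B)=(m+\theta)\sigma_2(B)$.
\end{proof}

By \eqref{f:semi}, the distributional Hessian of $u_\e$ is a measure whose singular part is nonpositive. Hence $\mu=-\Delta u_\e$ is a nonnegative measure on $\Omega$, equal to $m\,dx$ outside $Z_\e$. We put $m=+\infty$ on $Z_\e$. This is consistent with the bound $m\ge\frac12|V|^{-2}$, which shows that $m\to\infty$ near $Z_\e$.

We split $\Omega$ into layers. Let $t=2^{-j}$ with $j\ge3$, and let $\ell=\log(1/t)$.
\begin{itemize}
\item If $t\le1/16$, let $S_t=\{t/2<u_\e<4t\}$. Choose $\eta\in C_c^\infty((t/2,4t))$ with $\eta=1$ on $[t,2t]$.
\item If $t=1/8$, let $S_t=\{u_\e>1/16\}$. Choose a smooth $\eta$ supported in $(1/16,\infty)$ with $\eta=1$ on $[1/8,\infty)$.
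\end{itemize}
In both cases we require $0\le\eta\le1$, $|\eta'|\le C/t$ and $|\eta''|\le C/t^2$, and we set $\varphi=\eta(u_\e)$. Since $\max u_\e>1/2$, the function $\varphi$ is constant near $Z_\e$ and belongs to $C_c^\infty(\Omega)$. The sets $\{\varphi=1\}$ cover $\Omega$ as $t$ varies. On $S_t$ we have $\theta\le C/t$ and $|\D\varphi|\le C/t$.

\begin{lemma}\label{l:layer}
We have $|S_t|\le Ct^{3/4}$, $\ \mu(S_t)\le Ct\ell$, and $\int_{\Omega\setminus Z_\e}\varphi\,\sigma_2(B)\le C\ell$.
\end{lemma}

\begin{proof}
For $0<s\le1/4$, the set $\Gamma_s=\{u_\e=s\}$ is a smooth closed convex hypersurface. Its area and its total mean curvature are multiples of quermassintegrals, which are monotone under inclusion \cite{Sch}. Also $|\nabla u_\e^{3/4}|\ge c$ on $\Gamma_s$, by concavity and $\max u_\e>1/2$. Thus
\begin{equation}\label{f:level}
\mathcal H^{n-1}(\Gamma_s)\le C,\qquad\int_{\Gamma_s}\frac\tau{|V|}\le C,\qquad|V|\ge cs^{1/4}\ \text{ on }\Gamma_s .
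\end{equation}
The coarea formula gives the bound on $|S_t|$.

Next, $\dive(|V|^{-4}V)=|V|^{-4}(3m-4\tau)\ge-4\tau|V|^{-4}$. Integrating over $\{s<u_\e<1/4\}$ and using \eqref{f:level}, we get
\[
\int_{\Gamma_s}|V|^{-3}\le\int_{\Gamma_{1/4}}|V|^{-3}+4\int_s^{1/4}\!\int_{\Gamma_r}\frac\tau{|V|^5}\,dr\le C\log\frac1s .
\]
Since $m\le\tau+|V|^{-2}$, the coarea formula gives $\mu(S_t)\le Ct\ell$ for $t\le1/16$. For $t=1/8$ we have $\mu(S_t)=\int_{\Gamma_{1/16}}|V|\le C$.

Finally, $2\sigma_2(A)=-\dive(mV+N)$. So for $\zeta\in C_c^\infty((0,\max u_\e))$,
\[
2\int\zeta(u_\e)\,\sigma_2(A)=\int\zeta'(u_\e)\,|V|^2\tau .
\]
If $t\le1/16$ we take $\zeta=\eta$. If $t=1/8$ we multiply $\eta$ by a nonincreasing cutoff near $\max u_\e$, so that $\zeta'\le\eta'$. By \eqref{f:alg}, in both cases
\[
\int\zeta(u_\e)\sigma_2(B)\le\frac Ct\,\mu(S_t)\le C\ell .
\]
In the second case we remove the cutoff by monotone convergence.
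\end{proof}

The next lemma is the central estimate. For the model $-c_0|x_n|^{4/3}$ one has $\D m=2|A|^2$, so its left side vanishes.

\begin{lemma}\label{l:key}
For every nonnegative $\omega\in C_c^\infty((1/t,\infty))$,
\begin{equation}\label{f:key}
\int\varphi\,\omega(m)\,\D m\,\big(\D m-2|A|^2\big)\le C\e\int\varphi\,\omega(m)\,m^4+C\ell\int_0^\infty\lambda\,\omega(\lambda)\,d\lambda .
\end{equation}
\end{lemma}

\begin{proof}
\textsl{Step 1. The equation for $m$.}
We have $\nabla^2H=A^2+\D A$, and hence $\Delta H=|A|^2-\D m$. Therefore
\[
\Delta(\D H)=-N\cdot\nabla m+2\tr(A\nabla^2H)+\D\Delta H=-N\cdot\nabla m+2\tr A^3-\D\big(\D m-2|A|^2\big).
\]
Taking the Laplacian of $\D H=-1+2\e Hm$, we obtain
\begin{equation}\label{f:meq}
\D\big(\D m-2|A|^2\big)+N\cdot\nabla m+2\e\,\Delta(Hm)=2\tr A^3 .
\end{equation}

\smallskip
\textsl{Step 2. An integral identity.}
Let $I=\int\lambda\,\omega(\lambda)\,d\lambda$ and $F(s)=\int\omega(\lambda)(\lambda-s)_+\,d\lambda$. Then $F''=\omega$, and for $s\ge0$
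\begin{equation}\label{f:F}
0\le F(s)\le I,\qquad(s+1/t)\,|F'(s)|\le2I,\qquad|F(s)-F(0)|\le tIs .
\end{equation}
Below, $F$, $F'$ and $\omega$ are evaluated at $m$. They vanish near $Z_\e$, so all integrations by parts take place where $u_\e$ is smooth. As $\dive V=-m$, the rule is
\begin{equation}\label{f:ibp}
\int a\,\D b=\int b\,(ma-\D a).
\end{equation}

Multiply \eqref{f:meq} by $\varphi F'$ and integrate. The first two terms give
\[
\int\big(\D m-2|A|^2\big)\big(m\varphi F'-\varphi\,\omega\,\D m-F'\D\varphi\big)\qquad\text{and}\qquad-\int F\big(\varphi\,(|A|^2-\D m)+N\cdot\nabla\varphi\big).
\]
The terms linear in $\D m$ that do not contain $\omega$ add up to $\int\varphi\,\D(mF)-\int\D F\,\D\varphi$. By \eqref{f:ibp} and $\D\D\varphi=\nabla^2\varphi[V]+N\cdot\nabla\varphi$, this equals
\[
\int F\big(m^2\varphi-2m\,\D\varphi+\nabla^2\varphi[V]+N\cdot\nabla\varphi\big).
\]
We also use $m^2-|A|^2=2\sigma_2(A)$ and Newton's identity $m|A|^2+\tr A^3=m\sigma_2(A)+3\sigma_3(A)$. It follows that the left side of \eqref{f:key} equals $T_1+T_2+T_3+T_4$, where
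\begin{align*}
T_1&=2\int\varphi\,\big((F-mF')\,\sigma_2(A)-3F'\sigma_3(A)\big),&T_2&=2\int\big(F'|A|^2-mF\big)\D\varphi,\\
T_3&=\int F\,\nabla^2\varphi[V],&T_4&=2\e\int\varphi F'\,\Delta(Hm).
\end{align*}

\smallskip
\textsl{Step 3. The error terms.}
By \eqref{f:alg}, \eqref{f:F} and Lemma \ref{l:layer},
\[
|T_1|+|T_2|\le CI\int\varphi\,\sigma_2(B)+\frac{CI}t\,\mu(S_t)\le C\ell I .
\]
We have $\nabla^2\varphi[V]=\eta''|V|^4+\eta'|V|^2A[\nu]$. The second summand is at most $Cm/t$ in absolute value, so it contributes at most $C\ell I$ to $|T_3|$. For the first we write $F=F(0)+(F-F(0))$ and use
\[
\int\eta''|V|^4=\int\eta'|V|^2\big(m-2A[\nu]\big).
\]
This gives
\begin{equation}\label{f:cut}
\Big|\int F\,\eta''|V|^4\Big|\le\frac{CI}t\,\mu(S_t)+tI\,\frac C{t^2}\,\mu(S_t)\le C\ell I .
\end{equation}
Thus $|T_3|\le C\ell I$.

Integration by parts turns $T_4$ into
\[
-2\e\int\varphi\,\omega\,\big(H|\nabla m|^2+mN\cdot\nabla m\big)+2\e\int\big(FH\Delta\varphi+(F-mF')\,N\cdot\nabla\varphi\big).
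\]
Here $H\Delta\varphi=\frac12\eta''|V|^4-\eta'Hm$ and $N\cdot\nabla\varphi=\eta'|V|^2A[\nu]$. So the second integral is bounded by $C\ell I$, by \eqref{f:cut}, \eqref{f:F} and Lemma \ref{l:layer}. In the first integral,
\[
-H|\nabla m|^2-mN\cdot\nabla m\le\frac{m^2|N|^2}{4H}\le\frac{m^2|A|^2}2 .
\]
Where $\varphi\,\omega\ne0$ we have $\theta\le C/t\le Cm$, so the right side is at most $Cm^4$ by \eqref{f:alg}. This proves \eqref{f:key}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t:hess}.}

\textsl{Step 1. A differential inequality in each layer.}
Define the nonincreasing function
\[
\MM(\lambda)=\int_{\{m>\lambda\}}\varphi\,d\mu .
\]
It includes any mass that $\mu$ gives to $Z_\e$. Completing the square and using \eqref{f:alg}, we have
\[
\D m\,\big(\D m-2|A|^2\big)\ge2m^2\,\D m-\big(m^2+|A|^2\big)^2\ge2m^2\,\D m-4m^2(m+2\theta)^2 .
\]
Let $\gamma\in C_c^\infty((1/t,\infty))$ be nonnegative, and apply Lemma \ref{l:key} with $\omega(\lambda)=\gamma(\lambda)/\lambda^2$. Since $\theta\le C/t\le Cm$ where $\varphi\,\gamma(m)\neq0$, we get
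\begin{equation}\label{f:ode1}
\int\varphi\,\gamma(m)\,\D m\le\int\varphi\,\gamma(m)\,m\Big(\kappa m+\frac{C_1}t\Big)+C\ell\int\frac{\gamma(\lambda)}\lambda\,d\lambda,\qquad\kappa=2+C\e .
\end{equation}
The first term on the right equals $-\int\gamma(\lambda)(\kappa\lambda+C_1/t)\,d\MM(\lambda)$.

For the left side, apply \eqref{f:ibp} with $a=\varphi$ and $b=-\int_m^\infty\gamma$, and recall that $\int_\Omega\D\varphi=\int\varphi\,d\mu$. This gives
\begin{align*}
\int\varphi\,\gamma(m)\,\D m&=\int\gamma(\lambda)\int_{\{m\le\lambda\}}(\D\varphi-m\varphi)\,dx\,d\lambda\\
&=\int\gamma(\lambda)\Big(\MM(\lambda)-\int_{\{m>\lambda\}}\D\varphi\Big)d\lambda .
\end{align*}
By Chebyshev's inequality, $|\int_{\{m>\lambda\}}\D\varphi|\le C\mu(S_t)/(t\lambda)\le C\ell/\lambda$. As $\gamma$ is arbitrary, \eqref{f:ode1} becomes an inequality between measures on $(1/t,\infty)$:
\[
\Big(\kappa\lambda+\frac{C_1}t\Big)\,d\MM+\MM\,d\lambda\le C\ell\,\frac{d\lambda}\lambda .
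\]
We multiply by $(\kappa\lambda+C_1/t)^{1/\kappa-1}$ and integrate. Since $\MM\le\mu(S_t)\le Ct\ell$ and $2\le\kappa\le C$,
\[
\Big(\kappa\lambda+\frac{C_1}t\Big)^{1/\kappa}\MM(\lambda)\le C\ell\,t^{1-1/\kappa}+C\ell\int_{1/t}^\infty s^{1/\kappa-2}\,ds\le C\ell\,t^{1-1/\kappa}.
\]
Therefore
\[
\MM(\lambda)\le C\ell\,t\,(t\lambda)^{-1/\kappa}\le C\ell\,t^{1/2}\lambda^{-1/\kappa}
\]
for $\lambda>1/t$. The same bound holds for $0<\lambda\le1/t$, because $\MM\le Ct\ell$.

\smallskip
\textsl{Step 2. Summation over the layers.}
The series $\sum_t t^{1/2}\log(1/t)$ over dyadic $t$ converges. Hence
\begin{equation}\label{f:tail}
\mu(\{m>\lambda\})\le C\lambda^{-1/\kappa}\qquad\forall\lambda>0 .
\end{equation}
Letting $\lambda\to\infty$ gives $\mu(Z_\e)=0$. The singular part of the Hessian of $u_\e$ is thus nonpositive with zero trace, so it vanishes.

By \eqref{f:alg} we have $|A|\le m+2\sqrt{\theta m}$. By H\"older's inequality and Lemma \ref{l:layer},
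\[
\int_\Omega(\theta m)^{3/4}\le C\sum_tt^{-3/4}\mu(S_t)^{3/4}|S_t|^{1/4}\le C\sum_t t^{3/16}\log^{3/4}(1/t)\le C .
\]
Together with \eqref{f:tail}, this gives, for all measurable $E\subset\Omega$ and all $\lambda>0$,
\[
\int_E|\nabla^2u_\e|\le\lambda|E|+C\lambda^{-1/\kappa}+C|E|^{1/3}.
\]

\smallskip
\textsl{Step 3. Passage to the limit.}
The last estimate shows that the Hessians $\nabla^2u_\e$ are equi-integrable in $\Omega$. By the Dunford--Pettis theorem and Lemma \ref{l:basic}, they converge weakly in $L^1(\Omega)$ to $\nabla^2u$ as $\e\to0$. Since $\kappa\to2$, lower semicontinuity gives
\[
\int_E|\nabla^2u|\le\lambda|E|+C\lambda^{-1/2}+C|E|^{1/3}.
\]
The choice $\lambda=|E|^{-2/3}$ yields \eqref{f:hess}. The weak type bound follows on taking $E=\{|\nabla^2u|>\lambda\}$.\qed

\begin{corollary}
The function $u$ satisfies $\Delta_\infty u=-1$ almost everywhere, and $\nabla|\nabla u|^2$ is locally in weak $L^3$.
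\end{corollary}

\begin{proof}
A semiconcave function is twice differentiable almost everywhere, and the equation holds at such points. On a compact subset of $\Omega$, choose $K$ such that $X=KI-\nabla^2u\ge0$. Then
\[
|X\nabla u|^2\le\tr X\;X[\nabla u]=\tr X\,(1+K|\nabla u|^2).
\]
So $|\nabla^2u\,\nabla u|^2$ is locally bounded by a multiple of $1+|\nabla^2u|$, and Theorem \ref{t:hess} applies.
\end{proof}

\section{The $P$-function along the gradient flow}\label{s:P}

Following \cite{CF1}, we associate with the solution of \eqref{f:dir} the function
\[
P=\tfrac14|\nabla u|^4+u .
\]
By Lemma \ref{l:basic} and Corollary \ref{c:smooth}, $\nabla u$ vanishes exactly on $M$. A \emph{flow line} is a $C^1$ curve $\gamma$ in $\Omega\setminus M$ with $\gamma'=\nabla u(\gamma)/|\nabla u(\gamma)|$. We call a point $x\in\Omega$ \emph{mild} if
\[
u(x+h)-u(x)-\nabla u(x)\cdot h=o(|h|^{4/3})\qquad\text{as }h\to0 .
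\]

\begin{proposition}\label{p:P}
Along every flow line, $P\circ\gamma$ is locally Lipschitz. Its derivative exists and vanishes whenever $\gamma$ passes through a mild point.
\end{proposition}

\begin{proof}
We use the anisotropic scaling of Evans and Savin \cite{ESa}. Let $x$ vary in a compact subset of $\Omega\setminus M$. The constants below are uniform in $x$. Write $\nabla u(x)=\sigma e$ with $\sigma>0$ and $|e|=1$. For $y\perp e$, $s\in\R$ and small $r>0$, set
\[
v_r(y,s)=r^{-2}\big(u(x+r^{3/2}y+rse)-u(x)-\sigma rs\big).
\]
By \eqref{f:semi} there is $K$ such that $v_r-\frac K2(s^2+r|y|^2)$ is concave on any fixed bounded convex set when $r$ is small. This function vanishes at the origin together with its gradient, so it is nonpositive. By \eqref{f:hol} and \eqref{f:leg2},
\[
|v_r(y,0)|\le C|y|^{4/3},\qquad|v_r(0,s)|\le Cs^2 .
\]
Concavity then shows that $v_r$ and $\nabla v_r$ are locally bounded, uniformly in $r$.

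At corresponding points, $\nabla u=r^{1/2}\nabla_yv_r+(\sigma+r\,\partial_sv_r)e$. Hence, on the box $\mathcal C=\{|y|\le1,\ |s|\le1\}$,
\begin{equation}\label{f:Pexp}
P-P(x)=r\Big(\sigma^3\partial_sv_r+\frac{\sigma^2}2|\nabla_yv_r|^2+\sigma s\Big)+O(r^2).
\end{equation}
Let $\gamma$ be a flow line with $\gamma(0)=x$. In the coordinates $(y,s)$, the curve $a\mapsto\gamma(ra)$ has bounded velocity while it lies in $\mathcal C$. So it stays in $\mathcal C$ for $|a|\le c$, and \eqref{f:Pexp} gives $|P(\gamma(\pm cr))-P(x)|\le Cr$. This is the Lipschitz property.

Now suppose that $x$ is mild, and let $v$ be a locally uniform limit of $v_r$ along a sequence $r\to0$. The concave function $v-\frac K2s^2$ vanishes on the hyperplane $\{s=0\}$, so it does not depend on $y$. The function $v_r$ is a viscosity solution of
\[
-\nabla^2v_r\big[(\nabla_yv_r,\ \sigma+r\,\partial_sv_r)\big]=1 .
\]
By stability, $v=v(s)$ solves $-\sigma^2v''=1$. Since $|v|\le Cs^2$, we get $v=-s^2/(2\sigma^2)$.

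Thus the whole family $v_r$ converges to this smooth function. By concavity the gradients converge uniformly on $\mathcal C$. The bracket in \eqref{f:Pexp} therefore tends to zero uniformly, and $(P\circ\gamma)'(0)=0$.
\end{proof}

\section{Regularity thresholds and geometric results}\label{s:thr}

We first show that the exponents in Theorems \ref{t:hol} and \ref{t:hess} cannot be improved.

\begin{proposition}\label{p:opt}
\leavevmode
\begin{itemize}
\item[(i)] No point of $M$ is mild. Hence, for every $\Omega$ and every $\alpha>1/3$, $u\notin C^{1,\alpha}_{\rm loc}(\Omega)$.
\item[(ii)] If $\Omega$ is stadium-like, then $u=c_0\big(1-\dist(\cdot,M)^{4/3}\big)$. If in addition $M$ has dimension $n-1$, then $u\notin W^{2,3/2}_{\rm loc}(\Omega)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) On a segment from $z\in M$ to a nearest boundary point, the two bounds in \eqref{f:bar} agree. So $u=c_0-c_0|x-z|^{4/3}$ on that segment.

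(ii) If $\Omega=M+B_1$, then $d=1-\dist(\cdot,M)$. The formula, known from \cite{BK,CF1}, follows from \eqref{f:bar} with $z$ the projection of $x$ on $M$. Suppose that $M$ has dimension $n-1$. Near a relative interior point of $M$ we have, in suitable coordinates, $u=c_0-c_0|x_n|^{4/3}$. Then $|\nabla^2u|^{3/2}$ is a positive multiple of $1/|x_n|$, which is not integrable.
\end{proof}

Away from the high ridge, a single exponent separates the stadium-like domains from all the others.

\begin{theorem}\label{t:rig}
The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\Omega$ is stadium-like;
\item[(b)] $u\in C^{1,1}_{\rm loc}(\Omega\setminus M)$;
\item[(c)] $u\in C^{1,\alpha}_{\rm loc}(\Omega\setminus M)$ for some $\alpha>1/3$;
\item[(d)] $\mathcal H^1$-almost every point of $\Omega\setminus M$ is mild.
\end{itemize}
\end{theorem}

\begin{proof}
The distance from a closed convex set is locally $C^{1,1}$ outside the set. So (a) implies (b) by Proposition \ref{p:opt}. Clearly (b) implies (c), and (c) implies (d).

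Assume (d), and let $x\in\Omega\setminus M$. By Peano's theorem there is a maximal forward flow line $\gamma$ starting at $x$. Along it $u$ is strictly increasing, so $\gamma$ is injective. As $\gamma$ has unit speed, $\gamma(s)$ is mild for almost every $s$. By Proposition \ref{p:P}, $P\circ\gamma$ is constant.

For each $\delta>0$, $|\nabla u|$ has a positive lower bound on the compact set $\{u(x)\le u\le c_0-\delta\}$. Hence $u(\gamma)\to c_0$. So $\gamma$ approaches $M$, and $\nabla u(\gamma)\to0$. It follows that $P(x)=c_0$.

We have shown that $|\nabla u|^4=4(c_0-u)$ in $\Omega$. Equivalently, the function $h=(1-u/c_0)^{3/4}$ satisfies $|\nabla h|=1$ in $\Omega\setminus M$. Thus $h$ decreases at unit rate along $\gamma$, and $\gamma$ reaches $M$ after length $h(x)<1$. This proves $\Omega\subset M+B_1$. The opposite inclusion holds by the definition of $M$.
\end{proof}

For example, let $\Omega$ be a polytope, or an ellipsoid other than a ball. Then the points of $\Omega\setminus M$ at which the estimate of Theorem \ref{t:hol} is of exact order form a set of positive $\mathcal H^1$ measure.

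\end{document}
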